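\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Anti-pluricanonical birationality]{A short proof of
anti-pluricanonical birationality for weak $\mathbb{Q}$-Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof of Meng Chen's effective birationality theorem
for $|-mK_X|$ on terminal weak $\bQ$-Fano 3-folds. It rests on one
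Koszul complex and on a second difference of the Riemann--Roch function.
\end{abstract}
\maketitle

\section{\bf Introduction}

We work over $\bC$. By a {\it terminal weak $\bQ$-Fano 3-fold} we mean
a projective 3-fold $X$ with $\bQ$-factorial terminal singularities
whose anti-canonical divisor is nef and big. We write $r_X$ for the
Cartier index of $K_X$, $P_{-m}$ for $h^0(X,\OO_X(-mK_X))$, and
$\varphi_{-m}$ for the rational map given by $|-mK_X|$.

A basic problem is to decide from which $m$ onwards $\varphi_{-m}$ is
birational onto its image. For non-Gorenstein $X$, M.~Chen gave the
following answer.

\begin{thm}[{\cite[Theorem 1.1]{Chen}}]\label{chen}
On a terminal weak $\bQ$-Fano 3-fold $X$ with $r_X>1$, the map
$\varphi_{-m}$ is birational onto its image in each of these cases:
\begin{itemize}
\item[(i)] $\dim\overline{\varphi_{-8}(X)}=3$ and $m\geq 32$;
\item[(ii)] $\dim\overline{\varphi_{-8}(X)}=2$ and
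$m\geq\max\{2r_X+16,48\}$;
\item[(iii)] $\dim\overline{\varphi_{-8}(X)}=1$ and $m$ is at least
$16$, $20$ or $3r_X+10$, according as $r_X=2$, $r_X=3$ or $r_X\geq4$.
\end{itemize}
\end{thm}

The three dimensions cover every $X$, because $P_{-8}\geq2$ by
\cite[Theorem 1.1]{CC}. We shall not need this fact.

The proof in \cite{Chen} descends from $X$ to an irreducible surface
and then to an irreducible curve. At both stages different components
must be separated, which leads to cases according to the type of a
pencil and the genus of the curve. It also uses an iterated estimate
for the degree of the curve, and the non-vanishing $P_{-m}>0$ for
$m\geq6$, which comes from the classification of baskets in \cite{CC}.
Chen and Jiang \cite{CJ1,CJ2} and Jiang and Zou \cite{JZ} refined this
method. With further analysis of baskets they reached the uniform
bounds $m\geq97$ in \cite{CJ1} and $m\geq59$ in \cite{JZ}. Zhu
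\cite{Zhu} carried the descent to higher dimensions, assuming $P_{-1}>0$.

The purpose of this note is to give a short proof of
Theorem~\ref{chen}, in the following form.

\begin{thm}\label{main}
Let $X$ be a terminal weak $\bQ$-Fano 3-fold with $r_X>1$, and let
$m_0$ be a positive integer with $P_{-m_0}\geq2$. Then $\varphi_{-m}$
is birational onto its image in each of these cases:
\begin{itemize}
\item[(i)] $\dim\overline{\varphi_{-m_0}(X)}=3$ and $m\geq 4m_0$;
\item[(ii)] $\dim\overline{\varphi_{-m_0}(X)}=2$ and $m\geq 2m_0+2r_X$;
\item[(iii)] $\dim\overline{\varphi_{-m_0}(X)}=1$ and $m\geq m_0+3r_X+2$.
\end{itemize}
\end{thm}

For $m_0=8$ the bounds are $32$, $2r_X+16$ and $3r_X+10$, so
Theorem~\ref{main} contains Theorem~\ref{chen}. Our concern is the
proof rather than the small gain in the constants.

There are two simplifications. First, we map $X$ to $(\bP^1)^2$ or
$(\bP^1)^3$ by anti-pluricanonical pencils and lift sections from a
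{\it whole} general fiber in one step. The fiber may be disconnected,
and the lifting separates its components automatically. No intermediate
surface, Stein factorization, distinction of genera or iteration is
needed. Second, taking a second difference with step $r_X$ removes both
$c_2$ and the singular points from the Riemann--Roch formula. This gives
$$P_{-(n+r_X)}\geq P_{-n}+(n+\tfrac12)\,r_X^2(-K_X)^3\qquad(n\geq0).$$
This one inequality replaces both the classification of baskets and
the case-by-case estimates in \cite[Proposition 4.4]{Chen}.

\begin{rem}
Several ideas are taken from \cite{Chen}: lifting sections from curves
by vanishing, bounding degrees below by $1/r_X$, excluding a pencil by
counting its components, and using the sign of $\chi(\OO_X(-nK_X))$ for
both positive and negative $n$. The use of two different pencils
appears in \cite[Theorem 5.11]{CJ1}, which is the closest earlier
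statement to Corollary~\ref{two}. The Koszul argument is the familiar
one behind Castelnuovo--Mumford regularity (see
\cite[Section 1.8]{Laz}). Other double differences of $\chi$, in which
the singular terms survive, were used for Picard number one by Alexeev
\cite[2.18]{Alex} and in \cite[Section 3]{CJ1}.
\end{rem}

Section 2 lists the standard results we use and restates birationality
in terms of function fields. Section 3 contains the lifting argument.
In Section 4 we prove Theorem~\ref{main} and, as a complement, the
bound $m\geq6$ of \cite[Theorem 1.3]{Chen}. The inequality above is
proved in the Appendix, which depends only on Section 2.

\section{\bf Preliminaries and the reduction to function fields}

\begin{setup}{\bf Convention.}
From now on $X$ is a terminal weak $\bQ$-Fano 3-fold. Fix a canonical
divisor $K_X$, and put $A:=-K_X$ and $r:=r_X$. On a resolution
$\pi:Y\to X$ we choose $K_Y$ with $\pi_*K_Y=K_X$. Sections of a divisor
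are regarded as rational functions. Thus
$$V_n:=H^0(X,\OO_X(nA))=\{v\in\bC(X)^*\mid \dv(v)+nA\geq0\}\cup\{0\}.$$
For $n\in\bZ$ put $\chi(n):=\chi(X,\OO_X(nA))$.
\end{setup}

\begin{setup}\label{std}{\bf Standard results.}
Recall that $X$ has only finitely many singular points. We use the
following theorems.
\begin{itemize}
\item[(a)] {\it Kawamata--Viehweg vanishing}
\cite[Theorems 1-2-3 and 1-2-5]{KMM}. Let $Q$ be a nef and big
$\bQ$-divisor on a smooth projective variety $Y$ whose fractional part
has simple normal crossing support. Then $H^i(Y,K_Y+\roundup{Q})=0$ for
$i>0$. On $X$, the theorem gives $H^i(X,\OO_X(nA))=0$ for $i>0$ and
$n\geq0$, so that $\chi(n)=P_{-n}$ for $n\geq0$.
\item[(b)] {\it Serre duality.} The sheaves $\OO_X(nA)$ are
Cohen--Macaulay \cite[Corollary 5.25]{KM}, so $\chi(n)=-\chi(-1-n)$.
Together with (a), this gives $\chi(n)\leq0$ for $n<0$.
\item[(c)] {\it Riemann--Roch} \cite[Theorem 10.2]{YPG}. There are a
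constant $b$ and a function $c:\bZ\to\bQ$ with $c(n+r)=c(n)$ such that
$$\chi(n)=\tfrac1{12}n(n+1)(2n+1)A^3+bn+c(n)\qquad(n\in\bZ).$$
The values of $b$ and $c$ play no role.
\end{itemize}
\end{setup}

\begin{lem}\label{deg}
There is a proper closed subset $B\subset X$ such that
$A^e\cdot W\geq 1/r$ for every irreducible subvariety $W\not\subset B$
of dimension $e\geq1$. In particular $rA^3\geq1$.
\end{lem}

\begin{proof}
By Kodaira's lemma, $A$ is $\bQ$-linearly equivalent to the sum of an
ample $\bQ$-divisor and an effective one. Let $B$ be the support of the
latter. For $W\not\subset B$ the restriction $A|_W$ is nef and big, so
$A^e\cdot W>0$.

Write $rA\sim T_1-T_2$, where the $T_i$ are very ample divisors which
miss the singular points of $X$ and do not contain $W$. Since $A$ is
Cartier near $T_1\cup T_2$, the number
$rA^e\cdot W=A^{e-1}\cdot T_1|_W-A^{e-1}\cdot T_2|_W$ is an integer.
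\end{proof}

\begin{setup}\label{red}{\bf The reduction.}
Call a quotient of two nonzero elements of $V_n$ a {\it function of
level $n$}. When $P_{-n}>0$, these functions generate the function
field $F_n\subset\bC(X)$ of $\overline{\varphi_{-n}(X)}$. So
$\dim\overline{\varphi_{-n}(X)}$ is the largest number of algebraically
independent functions of level $n$, and $\varphi_{-n}$ is birational
onto its image exactly when $F_n=\bC(X)$. Multiplying numerator and
denominator by a nonzero element of $V_{m-n}$, we see that
\begin{equation}\label{incl}
F_n\subset F_m\quad\text{whenever}\quad P_{-(m-n)}>0.
\end{equation}
\end{setup}

\section{\bf The key theorem}

\begin{setup}\label{set}{\bf Set up.}
Let $k\in\{2,3\}$, and let $u_1,\dots,u_k$ be algebraically independent
functions of levels $a_1,\dots,a_k$. Write $u_i=v_i'/v_i$ with
$v_i,v_i'\in V_{a_i}$, and put
$$a:=a_1+\dots+a_k,\qquad v:=v_1\cdots v_k.$$
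Choose a projective resolution $\pi:Y\to X$ such that $H:=\pi^*A$ has
simple normal crossing support and each $u_i$ is a morphism
$Y\to\bP^1$. The polar divisor $M_i$ of $u_i$ on $Y$ is nef, and
$$f:=(u_1,\dots,u_k):Y\longrightarrow(\bP^1)^k$$
is surjective. Let $Z$ be a general fiber of $f$. It is smooth of pure
dimension $3-k$, and possibly disconnected. By a dimension count, no
component of $Z$ lies in a proper closed subset of $Y$ fixed in
advance. In particular, none lies in $\pi^{-1}(B)$ or in the
exceptional locus of $\pi$. For $m\geq a$ define
$$D_m:=K_Y+\roundup{(m-a+1)H}+M_1+\dots+M_k.$$
\end{setup}

\begin{lem}\label{lift}
For every $m\geq a$:
\begin{itemize}
\item[(1)] $v\cdot H^0(Y,D_m)\subset V_m$;
\item[(2)] the restriction $H^0(Y,D_m)\to H^0(Z,D_m|_Z)$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
(1) On $X$, the divisor of $u_i$ is the difference of the effective
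divisors $\dv(v_i')+a_iA$ and $\dv(v_i)+a_iA$. Hence
$\pi_*M_i\leq\dv(v_i)+a_iA$, and so $\pi_*D_m\leq\dv(v)+mA$. If
$\dv(w)+D_m\geq0$ on $Y$, pushing forward gives $\dv(vw)+mA\geq0$ on $X$.

(2) The fiber $Z$ is the complete intersection of members of
$|M_1|,\dots,|M_k|$. Its Koszul complex, twisted by $D_m$, is an exact
sequence
$$0\to\mathcal E_k\to\dots\to\mathcal E_1\to\mathcal I_Z(D_m)\to0,
\qquad
\mathcal E_j=\bigoplus_{|I|=j}\OO_Y\Big(D_m-\sum_{i\in I}M_i\Big),$$
where $I\subset\{1,\dots,k\}$. Each summand is $\OO_Y(K_Y+\roundup{Q})$
for the nef and big $\bQ$-divisor $Q=(m-a+1)H+\sum_{i\notin I}M_i$. By
\ref{std}(a), the $\mathcal E_j$ have no higher cohomology. Hence
$H^1(Y,\mathcal I_Z(D_m))=0$.
\end{proof}

\begin{thm}\label{key}
In the setting of \ref{set}, let $m\geq a$. If $k=2$, assume also that
$(m-a+1)(H\cdot C)>2$ for every component $C$ of a general fiber $Z$.
Then $P_{-m}>0$ and $F_m(u_1,\dots,u_k)=\bC(X)$.
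\end{thm}

\begin{proof}
We claim that $D_m|_Z$ is very ample. This is clear for $k=3$, where
$Z$ is a finite set of reduced points. Let $k=2$, and let $C$ be a
component of $Z$. Then $M_i\cdot C=0$, and $K_Y\cdot C=2g(C)-2$ because
$C$ has trivial normal bundle. Rounding up $(m-a+1)H$ adds an effective
exceptional $\bQ$-divisor, whose support does not contain $C$. Therefore
\begin{equation}\label{degC}
D_m\cdot C\geq 2g(C)-2+(m-a+1)(H\cdot C).
\end{equation}
By assumption this exceeds $2g(C)$. So $D_m$ is very ample on each $C$,
and hence on their disjoint union $Z$.

By Lemma~\ref{lift}, it follows that $P_{-m}>0$, and that the map
$\Phi$ given by $|D_m|$ is defined along $Z$ and embeds $Z$. Thus
$(f,\Phi)$ is injective on a dense open subset of $Y$, so it is
birational onto its image. In other words, $\bC(X)$ is generated by the
$u_i$ and the quotients of sections of $D_m$. These quotients lie in
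$F_m$ by Lemma~\ref{lift}(1).
\end{proof}

\begin{cor}\label{two}
If there are two algebraically independent functions of levels $a_1$
and $a_2$, then $\varphi_{-m}$ is birational onto its image for all
$m\geq a_1+a_2+2r$.
\end{cor}

\begin{proof}
Call the functions $u_1,u_2$. Lemma~\ref{deg} gives
$H\cdot C=A\cdot\pi(C)\geq1/r$, so $F_m(u_1,u_2)=\bC(X)$ by
Theorem~\ref{key}. As $m-a_i\geq r$, Proposition~\ref{growth} gives
$P_{-(m-a_i)}>0$. Hence $u_1,u_2\in F_m$ by \eqref{incl}.
\end{proof}

\section{\bf Applications}

When the image of $\varphi_{-m_0}$ is a curve, the second function is
supplied by the next proposition.

\begin{prop}\label{np}
If $r>1$, then $\dim\overline{\varphi_{-(r+2)}(X)}\geq2$.
\end{prop}

\begin{proof}
Put $n:=r+2$ and $d:=rA^3\geq1$. By Proposition~\ref{growth},
$$P_{-n}\geq P_{-2}+\tfrac52rd
=nd+P_{-2}+(\tfrac32r-2)d\geq nd+2.$$
The last step is clear for $r\geq3$. For $r=2$ it uses $P_{-2}\geq1$,
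which holds by the same proposition. In particular
$\Gamma:=\overline{\varphi_{-n}(X)}$ is not a point.

Suppose that $\Gamma$ is a curve. It spans $\bP^{P_{-n}-1}$, so a
general hyperplane meets it in at least $P_{-n}-1$ distinct points,
and these avoid any given finite set. The corresponding member of
$|nA|$ therefore has at least $P_{-n}-1$ distinct components not
contained in $B$, one over each point. Intersect this member with
$rA^2$. Since $A$ is nef, Lemma~\ref{deg} gives $nd\geq P_{-n}-1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Take three algebraically independent functions $u_1,u_2,u_3$ of
level $m_0$. By Theorem~\ref{key}, $P_{-n}>0$ and
$F_n(u_1,u_2,u_3)=\bC(X)$ for all $n\geq3m_0$. If $m\geq4m_0$, then
$P_{-(m-m_0)}>0$, so each $u_i$ lies in $F_m$ by \eqref{incl}. Hence
$F_m=\bC(X)$.

(ii) Apply Corollary~\ref{two} with $a_1=a_2=m_0$.

(iii) Take a nonconstant function $u_1$ of level $m_0$. By
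Proposition~\ref{np}, some function of level $r+2$ is transcendental
over $\bC(u_1)$. Apply Corollary~\ref{two} with $a_1=m_0$ and $a_2=r+2$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{main}. It
treats the second result announced in \cite{Chen}. The next statement
is also a case of \cite[Theorem 5.11]{CJ1}. The treatment of rational
curves is as in \cite{Zhu}, and one choice of $n$ replaces the
iteration of \cite{Chen}.

\begin{thm}\label{six}
If $\dim\overline{\varphi_{-1}(X)}\geq2$, then $\varphi_{-m}$ is
birational onto its image for all $m\geq6$.
\end{thm}

\begin{proof}
Use \ref{set} with $k=2$ and $a_1=a_2=1$. Since $P_{-1}>0$, we have
$u_1,u_2\in F_m$. By Theorem~\ref{key}, it suffices to show that the
positive number $\zeta:=H\cdot C$ is at least $\frac12$ for each
component $C$ of $Z$. We may assume that $C$ is not contained in the
support of $K_Y$, $H$, $M_1$, $M_2$ or $\dv(v)$. As $X$ is terminal,
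$K_Y+H$ is effective, so $\zeta\geq2-2g(C)$. This settles the case
$g(C)=0$.

Let $g(C)\geq1$, and put $n:=\rounddown{1/\zeta}+2$. The estimate
\eqref{degC}, which is valid for all $m\geq a$, gives
$D_n\cdot C\geq2g(C)$. Hence $h^0(C,D_n|_C)\geq2$. By
Lemma~\ref{lift}, two elements of $V_n\subset H^0(Y,\rounddown{nH})$
have linearly independent restrictions to $C$. Since $C$ is not
rational,
$$2\leq\rounddown{nH}\cdot C\leq n\zeta\leq1+2\zeta,$$
as required.
\end{proof}

\begin{rem}
In \cite{Chen}, a $\bQ$-Fano 3-fold of Picard number one is called
{\it standard} if $P_{-1}\geq2$ and a general member of $|-K_X|$ is
irreducible, reduced and of non-negative Kodaira dimension. Theorem 1.3
there asserts birationality for $m\geq6$ on such 3-folds. If
$P_{-1}\geq3$, this follows from Theorem~\ref{six}: were the image of
$\varphi_{-1}$ a curve, a general member would have at least two
components, as in the proof of Proposition~\ref{np}.

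The assertion has to be read with $P_{-1}\geq3$, as is implicit in its
proof in \cite{Chen}. Indeed, on a general
$X_{42}\subset\bP(1,1,6,14,21)$ (see \cite[List 16.6, No.~88]{IF}) the
system $|-K_X|$ is a pencil whose general member is a K3 surface with
Du Val singularities, while the image of $\varphi_{-6}$ is a surface.
\end{rem}

\section{\bf Appendix: Growth of anti-plurigenera}

\begin{prop}\label{growth}
For every $n\geq0$,
$$P_{-(n+r)}\geq P_{-n}+(n+\tfrac12)r^2A^3.$$
In particular, $P_{-m}>0$ for all $m\geq r$.
\end{prop}

\begin{proof}
Put $\delta(n):=\chi(n)-\chi(n-r)$. The linear and periodic terms of
\ref{std}(c) cancel in $\chi(n+r)-2\chi(n)+\chi(n-r)$. The remaining
terms $(\frac16n^3+\frac14n^2)A^3$ give
\begin{equation}\label{second}
\delta(n+r)=\delta(n)+(n+\tfrac12)r^2A^3.
\end{equation}
For $0\leq n<r$ we have $\chi(n)\geq0\geq\chi(n-r)$ by \ref{std}(a) and
(b), so $\delta(n)\geq0$. By \eqref{second} and induction,
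$\delta(n)\geq0$ for all $n\geq0$. Since
$\delta(n+r)=P_{-(n+r)}-P_{-n}$ for $n\geq0$, the inequality now follows
from \eqref{second}.
\end{proof}

\end{document}
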